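\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\shE}{\mathcal{E}}
\newcommand{\shL}{\mathcal{L}}
\newcommand{\shS}{\mathcal{S}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Syz}{\operatorname{Syz}}
\newcommand{\lra}{\longrightarrow}

\begin{document}

\title[Brenner's example]{On Brenner's example for a problem of Miyaoka}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brenner showed that the bundle $\Syz(X^2,Y^2,Z^2)$ on suitable Fermat
curves over $\Spec \ZZ$ is semistable in characteristic zero, although
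infinitely many of its reductions are not strongly semistable. We
prove this by counting the points of an orbit and by comparing the
dimensions of two spaces of binary forms. We also recover his density
estimate, and we show that no hypothesis on Sophie Germain primes is
needed to bring the density of these reductions arbitrarily close to
one.
\end{abstract}

\maketitle

\section*{Introduction}

This note concerns a question which goes back to Miyaoka
\cite[Problem 5.4]{miyaoka}. Take a vector bundle on a generically
smooth projective curve over $\Spec \ZZ$ which is semistable on the
generic fiber. For how many primes $p$ is its reduction strongly
semistable, that is, semistable after any number of Frobenius
pull-backs? Miyaoka asked whether there are infinitely many such
primes. Shepherd-Barron \cite{shepherdbarron} asked whether the other
primes form a finite set, or at least a set of density zero.

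Brenner \cite{brenner} answered the second question in the negative,
using the bundle $\shE=\Syz(X^2,Y^2,Z^2)$ on the Fermat curve
$Z^d=X^d+Y^d$. His result is Theorem \ref{main} below. He deduced
that the density of the primes with non strongly semistable reduction
can be arbitrarily close to one, provided that there are infinitely
many Sophie Germain primes. The case $d=5$ is the starting point of
recent counterexamples of Langer on surfaces \cite{langer}.

The theorem has two halves. For semistability in characteristic zero,
Brenner refers to the criterion \cite[Proposition 6.2]{computing} or,
for $d \geq 7$, to Bogomolov's restriction theorem. For instability in
characteristic $p$, he compares syzygies on the curve with syzygies
over a noetherian normalization and then lists the monomials which
survive modulo an ideal. A second route, taken by Brinkmann and Kaid
\cite{brinkmannkaid} and by Trivedi \cite{trivedi}, gives much more
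complete information. It rests on the Hilbert--Kunz computations of
Han and Monsky \cite{hanmonsky, monsky}, on their interpretation in
terms of vector bundles, and on the openness of semistability.

Here each half gets a short direct proof, which uses none of these
results. If $\shE$ were not semistable, its destabilizing subbundle
would give a divisor of degree less than $d$ invariant under the
diagonal symmetries of the curve, whose orbits have at least $d$
points. The Frobenius pull-backs are destabilized because $3\ell+3$
binary forms of degree $3\ell+1$ are linearly dependent. For the
density statements a single residue class suffices, namely that of
the first integer after $d/3$. It yields Brenner's bound for Sophie
Germain primes without checking small cases, and the same bound for
$d=3^n$, which makes his conclusion unconditional.

Some of the ideas are borrowed. The bundle and the destabilizing
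syzygy are Brenner's. The device of finding syzygies by a degree count
on the line with coordinates $X^d,Y^d$ is used by Brenner and Kaid in
\cite[proof of Theorem 3.4]{brennerkaid}. The invariance of the
maximal destabilizing subsheaf is a standard tool for homogeneous and
toric bundles; see \cite{looking} for monomial syzygy bundles on
projective space. What we have not seen elsewhere is the orbit count
in Lemma \ref{orbit} and the choice of degrees and residues in
Proposition \ref{density}.

\section{Main results}

Let $K$ be a field, let $A=K[X,Y,Z]/(X^d+Y^d-Z^d)$ and let
$C=\Proj A$. As in \cite{brenner} we work on smooth curves, so we
assume throughout that the characteristic of $K$ does not divide $d$.
Then $A$ is a domain and $\deg \O(1)=d$. For $b \geq 1$ the exact
sequence
\[
0 \lra \Syz(X^b,Y^b,Z^b)(m) \lra \O(m-b)^3
\xrightarrow{\,X^b,\,Y^b,\,Z^b\,} \O(m) \lra 0
\]
defines a bundle of rank two and degree $(2m-3b)d$ on $C$. The curve
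and the sequence are defined over $\ZZ$. We write
$\shE=\Syz(X^2,Y^2,Z^2)$. In characteristic $p$, pulling back the
sequence shows that the $e$-th Frobenius pull-back of $\shE$ is
$\Syz(X^{2q},Y^{2q},Z^{2q})$, where $q=p^e$.

\begin{lemma}
\label{orbit}
The bundle $\shE$ is semistable for $d \geq 3$.
\end{lemma}

\begin{proof}
We may assume that $K$ is algebraically closed. The bundle
$\shS=\shE(2) \subset \O^3$ has degree $-2d$. Suppose that it has a
line subbundle $\shL$ of degree $>-d$. There is only one such
subbundle, since a second one $\shL'$ would give an injection
$\shL \oplus \shL' \to \shS$ and hence
$\deg \shL+\deg \shL' \leq -2d$. One of the three projections
$\O^3 \to \O$ is non-zero on $\shL$. It maps $\shL$ isomorphically
onto an ideal sheaf $\O(-D)$, where $D$ is effective and $\deg D<d$.

Let $g$ be the automorphism of $C$ which multiplies $X,Y,Z$ by $d$-th
roots of unity $\alpha,\beta,\gamma$. Then $g^*\shS \subset \O^3$ is
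the kernel of $(\alpha^2X^2,\beta^2Y^2,\gamma^2Z^2)$. So the diagonal
matrix with entries $\alpha^2,\beta^2,\gamma^2$ maps $g^*\shS$ onto
$\shS$, and by uniqueness it maps $g^*\shL$ onto $\shL$. This matrix
changes each projection only by a constant factor, hence $g^*D=D$.

Every point of $C$ has at least two non-zero coordinates, and
multiplying one of them by the $d$-th roots of unity gives $d$
different points. As $\deg D<d$, it follows that $D=0$. Thus
$\shL \cong \O$, and $\shS$ has a non-zero global section. This is a
$K$-linear relation among $X^2,Y^2,Z^2$ on $C$, which is impossible
for $d \geq 3$.
\end{proof}

\begin{proposition}
\label{count}
Let $q=d\ell+s$ with integers $\ell \geq 0$ and $s$ such that
$2s<d<3s$. Then $\Syz(X^{2q},Y^{2q},Z^{2q})$ is not semistable.
\end{proposition}

\begin{proof}
The elements $U=X^d$ and $V=Y^d$ generate a polynomial ring inside
$A$, and $U+V=Z^d$. In $K[U,V]$ the triples of forms of degree $\ell$
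make up a space of dimension $3\ell+3$, and the forms of degree
$3\ell+1$ make up a space of dimension $3\ell+2$. Hence there are
forms $P,Q,R$ of degree $\ell$, not all zero, with
\begin{equation}
\label{relation}
P\,U^{2\ell+1}+Q\,V^{2\ell+1}+R\,(U+V)^{2\ell+1}=0 .
\end{equation}
Since $d(2\ell+1)=2q+(d-2s)$, this says that
\[
(PX^{d-2s},\,QY^{d-2s},\,RZ^{d-2s})
\]
is a non-zero section of $\Syz(X^{2q},Y^{2q},Z^{2q})(m)$, where
$m=d(3\ell+1)$. This bundle has degree $(2m-6q)d=2(d-3s)d<0$, so the
section destabilizes it.
\end{proof}

Recall Dirichlet's theorem \cite[Chapitre VI, \S 4]{serre}: if $s$ is
coprime to $d$, then the primes $p \equiv s \bmod d$ have density
$1/\varphi(d)$. This holds for the analytic as well as for the natural
density. We now obtain \cite[Corollary 1.4]{brenner}.

\begin{theorem}[Brenner]
\label{main}
On the Fermat curve of degree $d \geq 5$ the bundle
$\shE=\Syz(X^2,Y^2,Z^2)$ is semistable in characteristic zero. In
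characteristic $p$, if $p^e \equiv s \bmod d$ with $2s<d<3s$, then the
$e$-th Frobenius pull-back of $\shE$ is not semistable. If $d$ is odd,
in particular if $d$ is prime, then $\shE$ fails to be strongly
semistable for infinitely many $p$.
\end{theorem}

\begin{proof}
The first statement follows from Lemma \ref{orbit}, and the second is
Proposition \ref{count} for $q=p^e$. For odd $d \geq 5$ the number
$s=(d-1)/2$ is coprime to $d$ and satisfies $2s<d<3s$, so Dirichlet's
theorem gives the last statement.
\end{proof}

\begin{remark}
The last statement holds for all $d \geq 5$ other than $6$ and $10$.
Take $s=d/2-1$ for $d=8,12,16,\ldots$ and $s=d/2-2$ for
$d=14,18,22,\ldots$. Then $s>d/3$, and $s$ is coprime to $d$ because
$s$ is odd and $d-2s$ is $2$ or $4$. This answers the question in
\cite[Remark 1.5]{brenner}.
\end{remark}

\section{The case of the Fermat quintic}

We illustrate the argument for $d=5$, where the inequalities $2s<d<3s$
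mean $s=2$. Theorem \ref{main} applies with $e=1$ if
$p \equiv 2 \bmod 5$ and with $e=3$ if $p \equiv 3 \bmod 5$. This is
\cite[Corollary 2.1]{brenner}.

\begin{remark}
For $p \equiv 3 \bmod 5$ the relation \eqref{relation} destabilizes
the first pull-back as well; compare \cite[Remark 2.2]{brenner}. Write
$p=5\ell+3$, so that $2p=5(2\ell+1)+1$. Multiplying \eqref{relation}
by $XYZ$ shows that $(PYZ,QXZ,RXY)$ is a section of
$\Syz(X^{2p},Y^{2p},Z^{2p})(3p-1)$, a bundle of degree $-10$.
\end{remark}

\begin{example}
For $q=p=7$ we have $\ell=1$, and \eqref{relation} reads
\[
-(U+2V)\,U^3+(2U+V)\,V^3+(U-V)(U+V)^3=0 .
\]
We get the section
\[
\bigl(-(X^5+2Y^5)X,\ (2X^5+Y^5)Y,\ (X^5-Y^5)Z\bigr)
\]
of $\Syz(X^{14},Y^{14},Z^{14})(20)$, which is the one found in
\cite[Example 2.3]{brenner}.
\end{example}

\section{Using powers of three and Sophie Germain primes}

To get a high density we need a residue $s$ with $2s<d<3s$ which is a
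power of most units modulo $d$. Recall that $h$ is a Sophie Germain
prime if $h$ and $2h+1$ are both prime. Case (b) below is
\cite[Proposition 3.1]{brenner}, where $h>5$ is assumed.

\begin{proposition}
\label{density}
Suppose that
\begin{enumerate}
\item[(a)] $d=3h$, where $h \geq 3$ is a power of $3$, or
\item[(b)] $d=2h+1$, where $h \geq 5$ is a Sophie Germain prime.
\end{enumerate}
Then $\shE$ is not strongly semistable in any characteristic
$p \nmid d$ with $p \not\equiv \pm 1 \bmod d$. These primes have
density $1-1/h$.
\end{proposition}

\begin{proof}
In both cases $d$ is a power of an odd prime and $(\ZZ/d)^\times$ is
cyclic of order $2h$, so the density is $(2h-2)/2h$. The subgroup $H$
generated by $p \not\equiv \pm 1$ has order greater than $2$. By
Theorem \ref{main} it suffices to find $s \in H$ with $2s<d<3s$.

(a) The order of $H$ is divisible by $3$, so $H$ contains the unique
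subgroup of order $3$. This subgroup contains $s=h+1$, because
$(h+1)^3 \equiv 1 \bmod 3h$. We have $2h+2<3h<3h+3$.

(b) The order of $H$ is $h$ or $2h$, so $H$ contains all squares. As
$h$ is odd and neither $h$ nor $2h+1$ is divisible by $3$, we have
$d \equiv 11 \bmod 12$. By quadratic reciprocity $3$ is a square
modulo $d$, and hence so is its inverse $s=(d+1)/3$. Again $2s<d<3s$.
\end{proof}

\begin{corollary}
On the Fermat curve of degree $3^n$, $n \geq 2$, the bundle $\shE$ is
semistable in characteristic zero, and its reduction is not strongly
semistable for a set of primes of density $1-3^{1-n}$. In particular,
densities arbitrarily close to one occur.
\end{corollary}

\begin{proof}
Combine Lemma \ref{orbit} and Proposition \ref{density}(a).
\end{proof}

\begin{remark}
Proposition \ref{density} is sharp. Brinkmann and Kaid have deduced
from Han's theorem that $\shE$ is strongly semistable for $d \geq 3$
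and $p \equiv \pm 1 \bmod d$ \cite[Example 1.6]{brinkmannkaid}. So the
primes with strongly semistable reduction have density exactly $1/h$,
and Miyaoka's own question has a positive answer for these bundles.
\end{remark}

\begin{example}
For $d=9$ we have $s=4$, and $4 \equiv 2^2 \equiv 5^4 \equiv 7^2
\bmod 9$. Thus $\shE$ is not strongly semistable for
$p \equiv 2,4,5,7 \bmod 9$, a set of density $2/3$. The degrees
$d=11$, $27$ and $243$ give the densities $4/5$, $8/9$ and $80/81$.
\end{example}

\end{document}
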